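# A sharp quantitative form of the bounded complexity theorem, and the scaling entropy growth gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu proved that a square-integrable function is almost periodic if and only if it has bounded complexity, if and only if it is mean equicontinuous. We show that this is the bounded case of a two-sided inequality valid at every growth rate. The complexity at time $n$ lies between $N/8$ and $e^{CN}$, where $N$ counts the arcs of length $1/n$ needed to carry most of the spectral measure. Both orders of growth are attained for every spectral measure. In particular, complexity $o(n)$ forces singular spectrum and complexity $o(\log n)$ forces rigidity, and both thresholds are sharp. A version of the inequality holds for every locally compact second countable group and every averaging measure. We use it to answer a question of Veprev: a countable amenable group has a scaling entropy growth gap if and only if it has no essentially free compact action.

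## 1. Introduction

### 1.1 Setting

A locally compact second countable group $G$ acts measurably on a standard probability space $(X,\mu)$, preserving $\mu$. Ergodicity is not assumed. A function $f\in L^2(\mu)$ is *almost periodic* if $\{f\circ g:g\in G\}$ is precompact in $L^2(\mu)$.

For a probability measure $\nu$ on $G$ put
$$d_\nu(x,y)=\int_G|f(gx)-f(gy)|\,d\nu(g).$$
For $0<\varepsilon<1$, the *complexity* $K_f(\nu,\varepsilon)$ is the least number of measurable sets of $d_\nu$-diameter at most $\varepsilon$ whose union has measure at least $1-\varepsilon$. Using balls instead, as in [Y], or multiplying $f$ by a nonzero constant, only rescales $\varepsilon$. A finite subset of $G$ stands for its uniform measure.

We call $f$ *mean equicontinuous along* $(\nu_n)$ if for every $\varepsilon$ there are finitely many measurable sets, with union of measure greater than $1-\varepsilon$, such that $\limsup_n d_{\nu_n}(x,y)<\varepsilon$ whenever $x,y$ lie in the same set.

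For a single invertible transformation $T$ and $\nu$ uniform on $\{0,\dots,n-1\}$, we write $d_n$ and $K_f(n,\varepsilon)$. Replacing $d_n$ by $\max_{m\le n}d_m$ defines $\widehat K_f(n,\varepsilon)$, which measures mean equicontinuity up to time $n$.

### 1.2 Previous results

For a single transformation, Yu [Y] proved that the following are equivalent:

- $f$ is almost periodic;
- $f$ is mean equicontinuous;
- $\sup_nK_f(n,\varepsilon)<\infty$ for all $\varepsilon$;
- $\sup_n\widehat K_f(n,\varepsilon)<\infty$ for all $\varepsilon$.

This followed work of Ferenczi [F], Vershik–Zatitskiy–Petrov [VZP], García-Ramos–Marcus [GM] and Huang–Li–Thouvenot–Xu–Ye [HLTXY]. Yu–Zhang–Zhang [YZZ] extended the theory to Følner sequences in countable amenable groups. Xu–Xu [XX] treated general discrete groups, Hu–Ma–Xu–Zhou [HMXZ] locally compact groups, and Li–Yu–Zhong [LYZ] individual partitions and families of partitions. These characterizations distinguish bounded from unbounded complexity, but do not address growth rates.

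Veprev [V1, V2] found amenable groups all of whose free actions have complexity growing at least at a fixed unbounded rate. He called this a *scaling entropy growth gap*; the definition is recalled in §6. His examples include $SL_2(\overline{\mathbb F}_p)$ for $p>2$, the finitary symmetric group and the Houghton group $\mathcal H_2$. A group with an essentially free compact action has no gap. The converse is left open in [V2, §1.2].

### 1.3 New results

Write $e(t)=e^{2\pi it}$ and $\mathbb T=\mathbb R/\mathbb Z$. The spectral measure $\sigma_f$ is defined by $\langle f\circ T^j,f\rangle=\int e(j\theta)\,d\sigma_f$. Let $N_\sigma(n,\delta)$ be the least $k\ge1$ such that $k$ closed arcs of length $1/n$ cover $\mathbb T$ up to a set of $\sigma$-measure at most $\delta$. Below, $0<\varepsilon,\delta<1$, and $C_\varepsilon$ denotes a constant depending only on $\varepsilon$.

**Theorem A.** *Let $\|f\|_2\le1$ and $\sigma=\sigma_f$. The following inequalities hold for all $n\geq1$.*

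1. *For every $\delta$ there is $\varepsilon$, depending only on $\delta$ and the distribution of $|f|$, such that*
$$K_f(n,\varepsilon)\ge\tfrac18N_\sigma(n,\delta).$$
*If $|f|\le1$, one can take $\varepsilon=\delta/4$.*
2. *For every $\varepsilon$,*
$$K_f(n,\varepsilon)\le\widehat K_f(n,\varepsilon)\le\exp\big(C_\varepsilon N_\sigma(n,\varepsilon^6/8000)\big).$$
3. *Both bounds are optimal for every probability measure $\sigma$ on $\mathbb T$. There is a system and a function $f^-$ with spectral measure $\sigma$ such that $K_{f^-}(n,\varepsilon)\le C_\varepsilon N_\sigma(n,\varepsilon)$ for all $\varepsilon$. If $f^+$ is the time-zero coordinate of a centred stationary Gaussian process, real or complex, with spectral measure $\sigma$, then with $\varepsilon$ as in (1),*
$$K_{f^+}(n,\varepsilon)\ge\tfrac14\exp\big(N_\sigma(n,\delta)/16\big).$$

The numbers $N_\sigma(n,\delta)$ are bounded in $n$ for every $\delta$ exactly when $\sigma$ is purely atomic, that is, when $f$ is almost periodic. So Yu's complexity criterion is the bounded case of Theorem A. Parts (2) and (3) also determine the logarithm of the complexity of every stationary Gaussian process: up to constants and a change of precision, it is $N_\sigma$.

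**Corollary B.**

1. *Let $0<\alpha\le1$. If $\liminf_nK_f(n,\varepsilon)/n^\alpha=0$ for all $\varepsilon$, then $\sigma_f$ is carried by a set of zero $\alpha$-dimensional Hausdorff measure. For $\alpha=1$ this says that $\sigma_f$ is singular.*
2. *If $\liminf_nK_f(n,\varepsilon)/\log n=0$ for all $\varepsilon$, then $f$ is rigid: $\liminf_{q\to\infty}\|f\circ T^q-f\|_2=0$.*
3. *These conclusions can fail if the complexity is only $O(n^\alpha)$, respectively $O(\log n)$.*
4. *For each $\alpha\in(0,1]$ there is an ergodic system and a $\pm1$-valued $f$ such that $K_f(n,\varepsilon)=n^{\alpha+o(1)}$ for all small $\varepsilon$, and $\sigma_f$ vanishes on all sets of Hausdorff dimension less than $\alpha$.*

For example, every nonconstant function on a mixing system has $K_f(n,\varepsilon)\ge c\log n$ for some $c,\varepsilon>0$.

For general groups, $N_\sigma$ is replaced by a dimension. For a vector $v$ in a continuous unitary representation $\pi$, write $v_g=\pi(g^{-1})v$. In the Koopman representation, $f_g=f\circ g$. Define
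$$w_r(v,\nu)=\min_{\dim V\le r}\int\operatorname{dist}(v_g,V)^2\,d\nu(g),\qquad R_v(\nu,\delta)=\min\{r\ge1:w_r(v,\nu)\le\delta\},$$
where $V$ ranges over linear subspaces.

**Theorem C.** *Let $\|f\|_2\le1$. For every $\delta$ there is $\varepsilon_0$, depending only on $\delta$ and the distribution of $|f|$, such that for every probability measure $\nu$ on $G$ and every $\varepsilon$,*
$$R_f(\nu,\delta)\le K_f(\nu,\varepsilon_0),\qquad K_f(\nu,\varepsilon)\le(6/\varepsilon)^{3R_f(\nu,\varepsilon^3/32)}.$$
*If $|f|\le1$, one can take $\varepsilon_0=\delta/2$. If the real and imaginary parts of the $f_g$ form a centred Gaussian family, then also*
$$R_f(\nu,\delta)\le1+2\log\big(K_f(\nu,\varepsilon_0)+1\big).$$

This gives Yu's full equivalence without amenability, and along sparse sets of times.

**Corollary D.** *Let $(\nu_n)$ be one of the following:*

- *(a) normalized left Haar measures on a left Følner sequence;*
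- *(b) $\frac1n\sum_{j<n}\kappa^{*j}$, where $\kappa$ is a probability measure whose support generates a dense subgroup of $G$;*
- *(c) for $G=\mathbb Z$, averages over the first $n$ primes, or over $p(1),\dots,p(n)$ for a nonconstant $p\in\mathbb Z[t]$.*

*Then the following are equivalent for $f\in L^2(\mu)$:*

- *(i) $f$ is almost periodic;*
- *(ii) $\sup_\nu K_f(\nu,\varepsilon)<\infty$ for all $\varepsilon$;*
- *(iii) $\liminf_nK_f(\nu_n,\varepsilon)<\infty$ for all $\varepsilon$.*

*In cases (b) and (c), and in case (a) for tempered sequences, they are also equivalent to:*

- *(iv) $f$ is mean equicontinuous along $(\nu_n)$.*

Case (a) and the equivalence of (i) and (ii) essentially recover results cited above. The additions are (b) and (c).

Finally, we determine for which amenable groups "bounded" can be relaxed to a slowly growing bound. Let $G_0$ be the intersection of the kernels of all finite-dimensional unitary representations of $G$.

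**Theorem E.** *Let $G$ be a countably infinite amenable group with a left Følner sequence $(F_n)$.*

1. *There is a sequence $a_n\to\infty$, depending only on $G$ and $(F_n)$, with the following property. For every action and every $f\in L^2(\mu)$ that is not $G_0$-invariant, there is $\varepsilon$ such that $K_f(F_n,\varepsilon)>a_n$ for all large $n$.*
2. *$G$ has a scaling entropy growth gap if and only if $G_0$ is nontrivial, if and only if $G$ has no essentially free compact action.*
3. *If $G/G_0$ is finite, then every $f$ that is not almost periodic satisfies the lower bound in (1). If $G/G_0$ is infinite, then for every $b_n\to\infty$ there is an action and a function $f$, not almost periodic, such that for each $\varepsilon$ we have $K_f(F_n,\varepsilon)\le b_n$ for all large $n$.*

Part (2) answers Veprev's question. Combined with Mal'cev's theorem on linear groups, it shows that a finitely generated amenable group has a growth gap exactly when it is not residually finite.

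**Sources of ideas.** Approximating translates by functions constant on the cells of a cover is used qualitatively in [VZP, YZZ]. The operator $S$ below, and its connection with dimensions of spectral measures, appear in quantum dynamics in work of Guarneri [G]. Hof and Knill [HK] bounded spectral dimension by the speed of cyclic approximation. Our Gaussian estimate is a form of the classical rate–distortion bound for Gaussian vectors.

## 2. Proof of Theorem C

We use three standard facts about $w_r$.

**(W1)** The operator $S=\int\langle\,\cdot\,,v_g\rangle v_g\,d\nu(g)$ is positive, with trace $\|v\|^2$. For an orthogonal projection $P$,
$$\int\|v_g-Pv_g\|^2\,d\nu=\operatorname{tr}((1-P)S).$$
Hence $w_r(v,\nu)=\sum_{j>r}\lambda_j$, where $\lambda_1\ge\lambda_2\ge\cdots$ are the eigenvalues of $S$.

**(W2)** If $\nu$ is finitely supported, the nonzero $\lambda_j$ are the nonzero eigenvalues of the matrix $\big(\sqrt{\nu(g)\nu(h)}\langle v_g,v_h\rangle\big)_{g,h}$. So $w_r(v,\nu)$ depends only on the *coefficient* $\varphi(g)=\langle\pi(g)v,v\rangle$, and is continuous under pointwise convergence of $\varphi$.

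**(W3)** Let $k\in L^2(\nu\times m)$, and let $V\subset L^2(m)$ have dimension at most $r$. Then some $W\subset L^2(\nu)$ of dimension at most $r$ satisfies
$$\int\operatorname{dist}(k(\cdot,y),W)^2\,dm(y)\le\int\operatorname{dist}(k(g,\cdot),V)^2\,d\nu(g).$$
Indeed, write $P_Vk(g,\cdot)=\sum_jc_j(g)u_j$ in an orthonormal basis of $V$, take $W=\operatorname{span}(c_j)$, and apply Fubini's theorem.

**Lower bound.** Let $h$ be $f$ followed by the nearest-point projection onto the disc $\{|z|\le M\}$. Choose $M\geq1$ with $\|f-h\|_2\le\sqrt\delta/2$, and put $\varepsilon_0=\delta/(4M^2+4M)$.

Let $A_1,\dots,A_k$ realize $k=K_f(\nu,\varepsilon_0)$. We may take them disjoint and of positive measure. Let $P$ be the orthogonal projection onto the span of their indicators. The uncovered set has measure at most $\varepsilon_0$, so
$$\|h_g-Ph_g\|_2^2\le M^2\varepsilon_0+\sum_{i=1}^k\frac1{2\mu(A_i)}\iint_{A_i\times A_i}|h(gx)-h(gy)|^2\,d\mu\,d\mu .$$
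Since $|h(gx)-h(gy)|^2\le2M|f(gx)-f(gy)|$, the $\nu$-integral of the right side is at most $(M^2+M)\varepsilon_0$. Minkowski's inequality gives
$$\int\|f_g-Pf_g\|_2^2\,d\nu\le\Big(\|f-h\|_2+\sqrt{(M^2+M)\varepsilon_0}\Big)^2\le\delta. \tag{2.1}$$
Thus $R_f(\nu,\delta)\le k$. If $|f|\le1$, then (2.1) holds with $M=1$, $h=f$ and $\varepsilon_0=\delta/2$.

**Gaussian case.** Let $Q$ be the orthogonal projection onto the closed complex span of the real and imaginary parts of the $f_g$. For a set $A$ of positive measure, $Y=Q1_A/\mu(A)$ is a real centred Gaussian variable. If its variance is $s^2$, then $\mathbb E(Y\mid A)=s^2$. By Jensen's inequality,
$$e^{s^2}\le\mathbb E(e^Y\mid A)\le e^{s^2/2}/\mu(A).$$
Hence $\|Q1_A\|_2^2\le2\mu(A)^2\log(1/\mu(A))$.

Let $\xi_j$ be orthonormal eigenvectors of $S$ for its nonzero eigenvalues. They lie in the range of $Q$. The numbers $p_j=\|P\xi_j\|_2^2\in[0,1]$ therefore satisfy
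$$\sum_jp_j\le\sum_{i=1}^k\frac{\|Q1_{A_i}\|_2^2}{\mu(A_i)}\le2\sum_{i=1}^k\mu(A_i)\log\frac1{\mu(A_i)}\le2\log(k+1).$$
With $r=\lceil2\log(k+1)\rceil$, it follows that $\sum_j\lambda_jp_j\le\lambda_1+\dots+\lambda_r$. By (W1) and (2.1),
$$w_r(f,\nu)\le\sum_j\lambda_j(1-p_j)\le\delta,$$
as required.

**Upper bound.** Let $r=R_f(\nu,\varepsilon^3/32)$, and let $\Phi(x)$ be the function $g\mapsto f(gx)$. It lies in $L^2(\nu)$ for almost every $x$, and $\int\|\Phi\|^2d\mu\le1$. By (W3), there is $W\subset L^2(\nu)$ of complex dimension at most $r$ with
$$\int\|\Phi-P_W\Phi\|^2\,d\mu\le\varepsilon^3/32.$$
By Chebyshev's inequality, on a set $X'$ of measure at least $1-\varepsilon$ we have both
$$\|\Phi-P_W\Phi\|\le\varepsilon/4\qquad\text{and}\qquad\|P_W\Phi\|\le\sqrt{2/\varepsilon}.$$

By volume comparison, the ball of radius $\sqrt{2/\varepsilon}$ in $W$ is covered by at most $(1+8\sqrt2\,\varepsilon^{-3/2})^{2r}\le(6/\varepsilon)^{3r}$ balls of radius $\varepsilon/4$. If $x,y\in X'$ and $P_W\Phi(x),P_W\Phi(y)$ lie in the same small ball, then $d_\nu(x,y)\le\|\Phi(x)-\Phi(y)\|\le\varepsilon$. ∎

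## 3. Proof of Theorem A

Write $R_f(n,\delta)$ for $R_f(\nu,\delta)$ with $\nu$ uniform on $\{0,\dots,n-1\}$.

**Lemma 1.** *If $\|f\|_2\le1$ and $\sigma=\sigma_f$, then*
$$N_\sigma(n,2\delta)\le8R_f(n,\delta),\qquad R_f(n,2\delta)\le\lceil\pi/\sqrt\delta\,\rceil\,N_\sigma(n,\delta).$$

*Proof.* By (W2), we may compute $R_f$ using the functions $e(j\theta)$ in $L^2(\sigma)$.

Let $r=R_f(n,\delta)$, and let $z_\theta=(e(j\theta))_{0\le j<n}$, a unit vector in $L^2(\nu)$. By (W3), there is $W$ of dimension at most $r$ with $\int\operatorname{dist}(z_\theta,W)^2d\sigma\le\delta$. So the set
$$E=\{\theta:\|P_Wz_\theta\|^2\ge1/2\}$$
satisfies $\sigma(\mathbb T\setminus E)\le2\delta$.

The large sieve inequality [MV] states that, for points $\theta_l\in\mathbb T$ at mutual distances at least $1/n$,
$$\sum_l\Big|\sum_{j=0}^{n-1}c_je(j\theta_l)\Big|^2\le2n\sum_{j=0}^{n-1}|c_j|^2.$$
Equivalently, $\sum_l|\langle z_{\theta_l},u\rangle|^2\le2$ for every unit vector $u\in L^2(\nu)$. Summing over an orthonormal basis of $W$ shows that a $1/n$-separated subset of $E$ has at most $4r$ points. Taking a maximal such subset, we cover $E$ by $8r$ arcs of length $1/n$. This is the first inequality.

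For the second, cut each of the $N_\sigma(n,\delta)$ arcs into $L=\lceil\pi/\sqrt\delta\rceil$ equal pieces, and make the pieces disjoint. For $j<n$, the function $e(j\theta)$ is within $\pi/L$ of a constant on each piece. Its squared distance in $L^2(\sigma)$ from the span of the indicators of the pieces is thus at most $\delta+(\pi/L)^2\le2\delta$. ∎

**Lemma 2.** $\widehat K_f(n,\varepsilon)\le K_f(2n,\varepsilon^2/5)$.

*Proof.* Let $\eta=\varepsilon^2/5$. Take disjoint sets $A_i$ realizing $K_f(2n,\eta)$, and points $x_i\in A_i$. For $x\in A_i$ put $c_j=|f(T^jx)-f(T^jx_i)|$, so that $\sum_{j<2n}c_j\le2n\eta$.

Call $t\in\{0,\dots,n-1\}$ *bad for* $x$ if $c_t+\dots+c_{t+m-1}>m\varepsilon/2$ for some $1\le m\le n$. Choosing such intervals greedily from left to right covers all bad $t$ by disjoint intervals. So at most $4n\eta/\varepsilon$ values of $t$ are bad for $x$.

By averaging, there is one $t$ such that the set $B$ of points for which $t$ is bad has measure at most $4\eta/\varepsilon$. The sets $T^t(A_i\setminus B)$ have $d_m$-diameter at most $\varepsilon$ for every $m\le n$. Their union has measure at least $1-\eta-4\eta/\varepsilon\ge1-\varepsilon$. ∎

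**Part (1).** By Lemma 1 and Theorem C, $N_\sigma(n,\delta)\le8R_f(n,\delta/2)\le8K_f(n,\varepsilon)$, where $\varepsilon$ is the number $\varepsilon_0$ associated with $\delta/2$.

**Part (2).** Put $\delta=\varepsilon^6/8000$, so that $2\delta=(\varepsilon^2/5)^3/32$. Lemma 2 and Theorem C give
$$\widehat K_f(n,\varepsilon)\le(30/\varepsilon^2)^{3R_f(2n,2\delta)}.$$
Now apply Lemma 1 and the inequality $N_\sigma(2n,\delta)\le2N_\sigma(n,\delta)$.

**Part (3).** On $(\mathbb T^2,\sigma\times\mathrm{Leb})$ let
$$T(\theta,y)=(\theta,y+\theta),\qquad f^-(\theta,y)=e(y).$$
The spectral measure of $f^-$ is $\sigma$, and
$$d_n\big((\theta,y),(\theta',y')\big)\le2\pi\big(|y-y'|+n|\theta-\theta'|\big),$$
with distances taken in $\mathbb T$. Cut the $y$-circle and each of the $N_\sigma(n,\varepsilon)$ arcs into $L=\lceil4\pi/\varepsilon\rceil$ equal pieces. The resulting rectangles show that $K_{f^-}(n,\varepsilon)\le L^2N_\sigma(n,\varepsilon)$.

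For $f^+$, Lemma 1 and the Gaussian case of Theorem C give $N_\sigma(n,\delta)/8\le1+2\log(2K_{f^+}(n,\varepsilon))$. This implies the stated bound. ∎

## 4. Proof of Corollary B

Normalize $\|f\|_2\le1$ and write $\sigma=\sigma_f$.

**Part (1).** By Theorem A(1), there are $n_k\to\infty$ with $N_\sigma(n_k,2^{-k})\le2^{-k}n_k^\alpha$. Let $E_k$ be the corresponding union of arcs. By the Borel–Cantelli lemma, $\sigma$ is carried by $\bigcup_l\bigcap_{k\ge l}E_k$. The $\alpha$-th powers of the lengths of the arcs of $E_k$ sum to at most $2^{-k}$. So each $\bigcap_{k\ge l}E_k$ has zero $\alpha$-dimensional Hausdorff measure.

**Part (2).** Fix $\delta$ and an integer $L\ge2$. By Theorem A(1), there are arbitrarily large $n$ for which $k=N_\sigma(n,\delta)$ satisfies $L^k\le\sqrt n$. Let $\theta_1,\dots,\theta_k$ be the midpoints of the arcs. Dirichlet's theorem gives $1\le q\le L^k$ such that every $q\theta_i$ is within $1/L$ of an integer. Hence
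$$\|f\circ T^q-f\|_2^2=\int|e(q\theta)-1|^2\,d\sigma\le4\delta+4\pi^2(L^{-1}+n^{-1/2})^2.$$
Thus $\inf_{q\ge1}\|f\circ T^q-f\|_2=0$. Either the infimum is approached as $q\to\infty$, or $f$ is periodic. In both cases $f$ is rigid.

**Part (3).** By the example $f^-$, it suffices to construct suitable measures $\sigma$.

For $O(n^\alpha)$, take the natural measure on a self-similar Cantor set of dimension $\alpha$, or Lebesgue measure if $\alpha=1$. Then $N_\sigma(n,\delta)=O(n^\alpha)$, and $\sigma(I)\le C|I|^\alpha$ for all arcs $I$. So $\sigma$ vanishes on sets of zero $\alpha$-dimensional Hausdorff measure.

For $O(\log n)$, let $L_m$ be the least power of $2$ that is at least $16m$. Let $\mathcal D_m$ be the partition of $[0,1)$ into $L_m$ equal intervals. Let $\beta_m:[0,1)\to\{0,1\}$ be constant on the intervals of $\mathcal D_m$, with all values, for all $m\ge1$, chosen by independent fair coins. Let $\sigma$ be the image of Lebesgue measure under
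$$\theta(t)=\sum_{m\ge1}\beta_m(t)2^{-m}.$$
The partitions are nested, so $\sigma$ is carried by $L_m$ arcs of length $2^{-m}$. Thus $N_\sigma(n,\delta)=O(\log n)$.

Given $q\ge1$, choose $m$ with $2^{m-2}\le q<2^{m-1}$. Then $|e(q2^{-m})-1|\ge1$. Condition on all $\beta_j$ with $j\ne m$. On each $D\in\mathcal D_m$, at least one of the two values of $\beta_m$ makes the average of $|e(q\theta(t))-1|$ over $D$ at least $1/2$. By Hoeffding's inequality, the probability that fewer than a quarter of the intervals receive such a value is at most $e^{-L_m/8}\le e^{-2m}$.

Since $\sum_{m\geq1}2^me^{-2m}<1$, some choice of the coins gives $\int|e(q\theta)-1|\,d\sigma\ge1/8$ for all $q\ge1$. The corresponding $f^-$ is not rigid.

**Part (4).** We thin out the Rudin–Shapiro construction. Split the nonnegative integers into consecutive blocks $I_1,J_1,I_2,J_2,\dots$ with $|I_k|=\lceil\alpha k\rceil$ and $|J_k|=k-|I_k|$. The first $m$ positions meet $O(\sqrt m)$ blocks, and $\alpha m+O(\sqrt m)$ of these positions lie in $I$-blocks.

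For a 2-adic integer $x=\sum x_j2^j\in\mathbb Z_2$, put formally
$$\omega(x)=\sum_k\ \sum_{j:\ j,\,j+1\in I_k}x_jx_{j+1}.$$
For almost every $x$ and all $i\in\mathbb Z$, the difference $\omega(x+i)-\omega(x)$ is a finite sum. On $\mathbb Z_2\times\{\pm1\}$ with Haar measure, define
$$T(x,s)=\big(x+1,\ s(-1)^{\omega(x+1)-\omega(x)}\big),\qquad f(x,s)=s.$$

*The spectral measure.* The classical Rudin–Shapiro bound states that for $|z|=1$ and $c\in\{0,1\}$,
$$\Big|\sum_{0\le i<2^\ell}(-1)^{i_0i_1+\dots+i_{\ell-2}i_{\ell-1}+c\,i_{\ell-1}}z^i\Big|\le2^{(\ell+1)/2},$$
where the $i_j$ are the binary digits of $i$.

If $2^m$ divides $y$, the sum $\sum_{i<2^m}(-1)^{\omega(y+i)-\omega(y)}e(-i\theta)$ factors over the blocks, cut off at position $m$. An $I$-block of length $\ell$ contributes a factor of modulus at most $2^{(\ell+1)/2}$, and a $J$-block at most $2^\ell$. So the sum has modulus at most $2^{(1-\alpha/2)m+O(\sqrt m)}$.

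The segment $x,\dots,x+n-1$ splits into $O(\log n)$ such dyadic segments. Therefore, uniformly in $\theta$,
$$\Big\|\sum_{i<n}e(-i\theta)\,f\circ T^i\Big\|_2\le n^{1-\alpha/2+o(1)}.$$
The square of the left side is at least $(4/\pi^2)n^2\sigma([\theta-\frac1{2n},\theta+\frac1{2n}])$. Hence every arc of length $1/n$ has $\sigma$-measure at most $n^{-\alpha+o(1)}$. It follows that $\sigma$ is continuous and vanishes on sets of dimension less than $\alpha$. By Theorem A(1), $K_f(n,\varepsilon)\ge n^{\alpha-o(1)}$ for $\varepsilon\le1/8$.

*Ergodicity.* The functions odd in $s$ are spanned by the $f\chi$, where $\chi$ is a character of $\mathbb Z_2$. Their spectral measures are translates of $\sigma$, hence continuous. So an invariant function depends only on $x$, and is therefore constant.

*Upper bound.* Let $m=\lceil\log_2n\rceil$ and $b=\lceil m^{1/4}\rceil$. Discard the set, of measure $2^{-b}$, where $x_m=\dots=x_{m+b-1}=1$. Call the nonempty sets $I_k\cap[0,m)$ and the set $[m,m+b]$ *windows*. For the remaining $x$ and $0\le i<2^m$, the difference $\omega(x+i)-\omega(x)$ depends only on the digits of $x$ and $x+i$ in the windows.

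Partition the remaining points according to $s$, the digits in the windows, and the $b$ digits preceding each window (all preceding digits, if there are fewer). This gives at most $2^{\alpha m+O(m^{3/4})}$ cells.

Let $(x,s)$ and $(y,s)$ lie in one cell. When $i$ is added to $x$ and to $y$, the carries into a given window can differ only if $i_j\ne x_j$ at all $b$ preceding positions. This happens for a proportion $2^{-b}$ of the $i<2^m$. So each cell has $d_n$-diameter $O(\sqrt m\,2^{-b})=o(1)$. Hence $K_f(n,\varepsilon)\le n^{\alpha+o(1)}$ for every $\varepsilon$. ∎

The examples in part (3) are not ergodic. We do not claim that the logarithmic threshold is sharp among ergodic systems.

## 5. Proof of Corollary D

Write $v=v^c+v^w$, where $v^c$ is the projection of $v$ onto the closed span of the finite-dimensional subrepresentations. It is standard that $v$ has precompact orbit if and only if $v^w=0$.

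**Lemma 3.** *In cases (a), (b) and (c), $\liminf_nw_r(v,\nu_n)\ge\|v^w\|^2$ for every $r$.*

*Proof.* The projection $v\mapsto v^w$ commutes with $\pi$, so $w_r(v,\nu_n)\ge w_r(v^w,\nu_n)$. Let $S_n$ be the operator in (W1) for $v^w$ and $\nu_n$. By Cauchy–Schwarz,
$$w_r(v^w,\nu_n)\ge\|v^w\|^2-\sqrt r\,\|S_n\|_{HS}.$$
It remains to show that $\|S_n\|_{HS}\to0$.

In cases (a) and (b), apply the mean ergodic theorem to the conjugation representation on Hilbert–Schmidt operators. In case (b), the fixed vectors of the $\kappa$-averaging operator are $G$-invariant, by strict convexity. So in both cases $S_n$ converges in Hilbert–Schmidt norm to a positive compact operator commuting with $\pi$. Its eigenspaces for nonzero eigenvalues would be finite-dimensional subrepresentations of the representation generated by $v^w$. Hence the limit is zero.

In case (c),
$$\|S_n\|_{HS}^2=\iint|\widehat{\nu_n}(\theta-\theta')|^2\,d\sigma(\theta)\,d\sigma(\theta'),$$
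where $\sigma$ is the spectral measure of $v^w$, which is continuous. By the theorems of Weyl and Vinogradov, $\widehat{\nu_n}\to0$ at every irrational point. Dominated convergence finishes the proof. ∎

Normalize $\|f\|_2\le1$.

**(i)⇒(ii).** For each $\delta$, $f$ is within $\sqrt\delta$ of a finite-dimensional invariant subspace. Its dimension bounds $R_f(\nu,\delta)$ for all $\nu$. Apply Theorem C.

**(ii)⇒(iii)** is trivial.

**(iii)⇒(i).** If $\|f^w\|_2^2>\delta>0$, then $R_f(\nu_n,\delta)\to\infty$ by Lemma 3. By Theorem C, $K_f(\nu_n,\varepsilon_0)\to\infty$.

**(iv)⇒(iii).** For $\varepsilon<1/2$, take the sets $A_1,\dots,A_k$ from the definition and points $x_i\in A_i$. For large $n$, the sets $\{y\in A_i:d_{\nu_n}(x_i,y)<\varepsilon\}$ cover measure greater than $1-\varepsilon$. So $K_f(\nu_n,2\varepsilon)\le k$.

**(i)⇒(iv).** We use the maximal inequality
$$\mu\Big\{x:\sup_n\int|u(gx)|\,d\nu_n(g)>t\Big\}\le C\|u\|_2^2/t^2.$$
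It holds for tempered Følner sequences by [L], in case (b) by the Hopf–Dunford–Schwartz theorem, and in case (c) by [B, W].

Write $f=f'+u$, where $f'$ is the projection of $f$ onto a finite-dimensional invariant subspace with orthonormal basis $u_1,\dots,u_r$. Choose the subspace so that the maximal function of $u$ is at most $\varepsilon/4$ outside a set of measure less than $\varepsilon/2$.

For almost every $x$, all $n$ and $\nu_n$-almost every $g$, we have $f'(gx)=\sum_jc_j(g)u_j(x)$, where $\sum_j|c_j(g)|^2\le1$. So for $x,y$ outside the exceptional sets,
$$\sup_nd_{\nu_n}(x,y)\le\frac\varepsilon2+\Big(\sum_j|u_j(x)-u_j(y)|^2\Big)^{1/2}.$$
Cover a large ball in $\mathbb C^r$ by finitely many Borel sets of diameter $\varepsilon/4$, and pull them back by $(u_1,\dots,u_r)$. This gives (iv). ∎

## 6. Proof of Theorem E

### 6.1 The uniform lower bound

The main step is an estimate that is uniform over all representations.

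**Lemma 4.** *Let $s\in G_0$, $r\ge1$ and $\eta>0$. There is $n_0$ such that for all $n\ge n_0$ and every unit vector $v$ in every unitary representation of $G$,*
$$\|v_s-v\|^2\le4w_r(v,F_n)+\eta.$$

*Proof.* We first show that for all $m,n$ and every unit vector $v$,
$$w_r(v,F_m)\le w_r(v,F_n)+\max_{h\in F_m}\frac{|hF_n\setminus F_n|}{|F_n|}. \tag{6.1}$$
Let $V$ attain $w_r(v,F_n)$, and put $D(g)=\operatorname{dist}(v_g,V)^2\in[0,1]$. Since $D(hg)=\operatorname{dist}(v_h,\pi(g)V)^2$, for every $g$ we have
$$w_r(v,F_m)\le\frac1{|F_m|}\sum_{h\in F_m}D(hg).$$
Averaging over $g\in F_n$ gives (6.1).

Suppose the lemma fails. Then there are $n_k\to\infty$ and unit vectors $v^{(k)}$ with
$$4w_r(v^{(k)},F_{n_k})+\eta<\|v^{(k)}_s-v^{(k)}\|^2.$$
Pass to a subsequence along which their coefficients converge pointwise on $G$. The limit is positive definite and equals $1$ at the identity. So it is the coefficient of a unit vector $v$ in some unitary representation.

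Fix $m$ and let $k\to\infty$. By (6.1), the Følner property and (W2),
$$4w_r(v,F_m)+\eta\le\|v_s-v\|^2.$$
Since $s\in G_0$, it fixes $v^c$, so the right side is at most $4\|v^w\|^2$. Letting $m\to\infty$ contradicts Lemma 3. ∎

**Part (1).** Enumerate $G_0=\{s_1,s_2,\dots\}$, with repetitions allowed. Choose $n_1<n_2<\cdots$ so that Lemma 4 holds for $n\ge n_k$ with $r=k$, $\eta=1/k$ and each of $s_1,\dots,s_k$. Put $a_n=k$ for $n_k\le n<n_{k+1}$, and $a_n=1$ for $n<n_1$.

Let $\|f\|_2=1$, and suppose $\|f_s-f\|_2^2=8\delta>0$ for some $s\in G_0$. For large $n$,
$$w_{a_n}(f,F_n)\ge2\delta-\frac1{4a_n}>\delta.$$
By Theorem C, $K_f(F_n,\varepsilon_0)\ge R_f(F_n,\delta)>a_n$. ∎

### 6.2 Veprev's question

We recall the definitions from [V1]. Let $\rho$ be a bounded measurable metric on $X$ that is separable on a set of full measure. Let $\Phi_\rho(n,\varepsilon)$ be the logarithm of the least number of sets that cover measure greater than $1-\varepsilon$ and have diameter less than $\varepsilon$ for the metric
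$$\frac1{|F_n|}\sum_{g\in F_n}\rho(gx,gy).$$
By Zatitskiy's invariance theorem (see [V1, §2.2]), the growth of $\Phi_\rho$ does not depend on $\rho$, up to constant factors and changes of $\varepsilon$. The group has a *scaling entropy growth gap* if there is $\phi(n)\to\infty$ such that every essentially free action satisfies $\phi(n)=O(\Phi_\rho(n,\varepsilon))$ for some $\varepsilon$. An action is *compact* if all functions in $L^2(\mu)$ are almost periodic.

**Part (2).** Suppose $G_0$ is nontrivial. In an essentially free action, some indicator $f=1_A$ is not $G_0$-invariant. Adding $|f(x)-f(y)|$ to $\rho$, we may assume $\rho(x,y)\ge|f(x)-f(y)|$. By part (1), $\Phi_\rho(n,\varepsilon)\ge\log a_n$ for some $\varepsilon$ and all large $n$. So $G$ has a gap. Also, $G_0$ acts trivially in every compact action, so no compact action is essentially free.

Suppose $G_0$ is trivial. Countably many finite-dimensional representations separate the points of $G$, so $G$ embeds densely in a compact metrizable group. The translation action on that group is free and compact, and it preserves a compatible metric $\rho$. For this metric, $\Phi_\rho(n,\varepsilon)$ does not depend on $n$. So $G$ has no gap. ∎

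### 6.3 Arbitrarily slow growth

We prove part (3). If $G/G_0$ is finite, every $G_0$-invariant function has a finite orbit, and the assertion follows from part (1).

Assume that $G/G_0$ is infinite, and let $b_n\to\infty$.

**Step 1.** *For every finite $E\subset G$ and $\eta>0$, there is a unit vector in a finite-dimensional representation whose coefficient $\psi$ satisfies*
$$|1-\psi|<\eta\ \text{ on }E,\qquad\lim_n\frac1{|F_n|}\sum_{g\in F_n}|\psi(g)|<\eta.$$

Embed $G/G_0$ densely in a compact metrizable group $H$. Since $H$ is infinite, its Haar measure $m$ has no atoms. By amenability, there is a finite $B\subset G/G_0$ with $|gB\cap B|>(1-\eta)|B|$ for all $g\in E$. Choose an open neighbourhood $U$ of the identity in $H$ so that the sets $bU$, $b\in B$, are disjoint and $m(BU)<\eta$.

In the left regular representation of $H$, the normalized indicator of $BU$ has coefficient
$$\psi(h)=\frac{m(hBU\cap BU)}{m(BU)}\in[0,1].$$
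It exceeds $1-\eta$ on $E$, and $\int\psi\,dm=m(BU)<\eta$. By the Peter–Weyl theorem, we can replace the vector by a nearby unit vector in a finite-dimensional subrepresentation, keeping $|1-\psi|<\eta$ on $E$ and $\int|\psi|\,dm<\eta$.

Finally, the $F_n$ equidistribute in $H$, because every limit measure is invariant under a dense subgroup. This proves Step 1.

**Step 2: an infinite tensor product.** We inductively choose integers $n_1<n_2<\cdots$ and unit vectors $u_k$ in finite-dimensional representations $V_k$, with coefficients $\psi_k$. At stage $k$, put $D_k=\prod_{j<k}(1+\dim V_j)$ and choose $n_k$ so that
$$D_k\le\sqrt{\log b_n}\qquad\text{for all }n\ge n_k.$$
Then obtain $u_k$ from Step 1, with $\eta=4^{-k}$ and with $E$ containing $F_1,\dots,F_{n_k}$ and the first $k$ elements of a fixed enumeration of $G$.

Let $G$ act trivially on $\mathbb C$, and put
$$y_k=\sqrt{1-1/k}\ \oplus\ \sqrt{1/k}\;u_k\ \in\ \mathbb C\oplus V_k.$$
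Its coefficient is $\varphi_k=1-\frac1k+\frac1k\psi_k$. Since $\sum_k|1-\varphi_k(g)|<\infty$ for every $g$, the infinite tensor product of these representations along $(y_k)$ is well defined. The unit vector $v=\bigotimes_ky_k$ has coefficient $\varphi=\prod_k\varphi_k$.

**Step 3: $R_v$ grows slowly.** Let $n_k\le n<n_{k+1}$, and consider the $D_k$-dimensional space
$$V=\Big(\bigotimes_{j<k}(\mathbb C\oplus V_j)\Big)\otimes(1\oplus0)\otimes\bigotimes_{j>k}y_j.$$
For $g\in F_n$,
$$\|P_Vv_g\|^2=\Big(1-\frac1k\Big)\prod_{j>k}|\varphi_j(g)|^2\ge\Big(1-\frac1k\Big)\prod_{j>k}(1-4^{-j})^2.$$
The right side tends to $1$ as $k\to\infty$. So for every $\delta$, we have $R_v(F_n,\delta)\le\sqrt{\log b_n}$ for all large $n$.

**Step 4: $v$ is not almost periodic.** Fix $l<L$. Outside a set of upper density at most $\sum_{k\ge l}2\cdot4^{-k}$ along $(F_n)$, we have $|\psi_k|\le1/2$ for all $l\le k\le L$. There,
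$$|\varphi|\le\prod_{k=l}^L\Big(1-\frac1{2k}\Big).$$
Letting $L\to\infty$ and then $l\to\infty$ shows that the averages of $|\varphi|^2$ over $F_n$ tend to $0$.

Let $S_n$ be the operator in (W1) for $v$ and $F_n$. By the mean ergodic theorem, $S_n$ converges to the orthogonal projection $S_\infty$ of $\langle\,\cdot\,,v\rangle v$ onto the invariant Hilbert–Schmidt operators. The averages of $|\varphi|^2$ equal $\langle S_nv,v\rangle$, which tends to $\|S_\infty\|_{HS}^2$. Hence $S_\infty=0$. If $P$ projects onto a finite-dimensional subrepresentation, then $\|Pv\|^2=\operatorname{tr}(PS_n)\to0$. Thus $v^c=0$.

**Step 5: the action.** Let $\mu$ be the centred, circularly symmetric Gaussian measure on $\mathbb C^G$ with $\mathbb E\,x_g\overline{x_h}=\langle v_g,v_h\rangle$. It is invariant under the action $(gx)_h=x_{hg}$. Let $f$ be the coordinate at the identity, so that $f_g(x)=x_g$.

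The function $f$ has the same coefficient as $v$, so it is not almost periodic. By (W2), Step 3 and Theorem C, for each $\varepsilon$ and all large $n$,
$$K_f(F_n,\varepsilon)\le(6/\varepsilon)^{3\sqrt{\log b_n}}\le b_n.\qquad∎$$
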